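# Spectral quantum scores are truthful: a proof by sorting the payments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral score measures a quantum state in an eigenbasis of the reported density matrix and pays according to a classical scoring rule applied to the reported eigenvalues. Frongillo proved that it is (strictly) truthful exactly when the symmetric classical rule is (strictly) proper. We give a short proof whose only outside ingredient is the spectral theorem. It uses no convex analysis and no majorization theory, and it needs no separate treatment of singular states or infinite penalties. We also give self-contained proofs of Frongillo's characterizations of all truthful scores and of unitarily invariant scores, the latter without its finiteness hypothesis.

## 1. Statements

Let $\Delta$ be the probability simplex in $\mathbb R^n$, and let $\mathcal D$ be the set of $n\times n$ density matrices. Payments lie in $\mathbb R\cup\{-\infty\}$, and $0\cdot(\pm\infty)=0$. The value $+\infty$ is covered at the end of Section 3.

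A **quantum score** assigns to each report $\sigma\in\mathcal D$ finitely many matrices $M_y\succeq0$ with sum $I$, and payments $c_y$. Its expected value under the belief $\rho\in\mathcal D$ is
$$S(\sigma;\rho)=\sum_y c_y\operatorname{Tr}(M_y\rho).$$
The score is **truthful** if $S(\sigma;\rho)\le S(\rho;\rho)$ for all $\sigma,\rho$. It is **strictly truthful** if, in addition, equality forces $\sigma=\rho$.

A **classical rule** assigns payments $s(q,1),\dots,s(q,n)$ to each $q\in\Delta$. Write $s(q;p)=\sum_i p_i\,s(q,i)$. The rule is **proper** if $s(q;p)\le s(p;p)$ for all $q,p$, and **strictly proper** if, in addition, equality forces $q=p$. It is **symmetric**, or permutation-invariant, if permuting the coordinates of $q$ permutes the payments in the same way.

The **spectral score** of a symmetric rule $s$ writes the report as $\sigma=\sum_i q_ix_ix_i^*$ with $(x_i)$ orthonormal. It measures in this basis and pays $s(q,i)$ on outcome $i$, so that
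$$S(\sigma;\rho)=\sum_i s(q,i)\,x_i^*\rho x_i. \tag{1}$$

Frongillo's paper [1] has two main results on truthfulness. The first below is the one that requires a substantial proof there, and it is our main subject.

**Theorem 1** ([1, §4.2]). *The spectral score of a symmetric rule $s$ is (strictly) truthful if and only if $s$ is (strictly) proper.*

The second needs some terminology. A map $d$ from Hermitian matrices to $[-\infty,\infty]$ is **extended linear** if it is homogeneous over $\mathbb R$ and is additive whenever the sum is not $\infty-\infty$. Such a map is a **subgradient** of $F:\mathcal D\to\mathbb R$ at $\sigma$ if $F(\rho)\ge F(\sigma)+d(\rho-\sigma)$ for all $\rho\in\mathcal D$. A score is **regular** if every $S(\rho;\rho)$ is finite.

**Theorem 2** ([1, §3.2]). *A quantum score is regular and (strictly) truthful if and only if there are a (strictly) convex $F:\mathcal D\to\mathbb R$ and a subgradient $d_\sigma$ of $F$ at each $\sigma$ such that*
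$$S(\sigma;\rho)=F(\sigma)+d_\sigma(\rho-\sigma)\qquad\text{for all }\sigma,\rho\in\mathcal D. \tag{2}$$

Regularity is implicit in [1], being a standing assumption of the result from [2] that is invoked there. It is necessary: the constant score $-\infty$ is truthful but is not of the form (2). Theorem 1 needs no such assumption.

## 2. Earlier proofs and what is new

**Frongillo's proof of Theorem 1** first represents $s$ by a convex function and its subgradients [3–5]. It extends Lewis's theorem on subgradients of spectral functions [6] to subgradients with infinite entries, using a calculus of "extended Hermitian matrices". It then transfers strict convexity from vectors to matrices through the equality case of von Neumann's trace inequality. Finally it applies Theorem 2.

**The shortest earlier argument** that I know is due to Blume-Kohout and Hayden [7, Lemma 1], for strictly proper rules. Let $p$ be the spectrum of $\rho$, let $r$ be the outcome distribution, and put $G(p)=s(p;p)$. They argue that
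$$S(\sigma;\rho)=s(q;r)\le G(r)\le G(p).$$
The last step rests on three results:

- Savage's theorem that $G$ is convex;
- Schur's theorem that $p$ majorizes $r$;
- the monotonicity of symmetric convex functions under majorization, which is usually derived from Birkhoff's theorem or from Hardy–Littlewood–Pólya transfers [8, Ch. II].

The equality case, which is needed for strict truthfulness, is asserted there without further argument.

More recently, AlMasri [9] treated scores generated by $\operatorname{Tr}f(\rho)$ with $f$ differentiable and strictly convex, again by convex analysis.

**What is new here** is a proof of Theorem 1 that needs none of these results. It rests on three choices.

1. We apply properness at the spectrum $p$ rather than at the outcome distribution $r$. Hence we never compare $G(r)$ with $G(p)$.
2. We sort the outcomes by payment rather than by eigenvalue. Hence we need not prove that the two orders agree.
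3. We decompose the belief into nested projections and leave the payments intact. Payments are never subtracted, so $-\infty$ causes no difficulty.

What remains is the fact that the best way to spread $k$ units of weight, at most one per outcome, is to put them on the $k$ largest payments.

The tools themselves are classical. That fact is the scalar step in the usual proof of Ky Fan's maximum principle [10]. Nested projections are a known route to von Neumann's trace inequality (see, for example, [11]), and the first inequality in (4) below is a case of that inequality, proved here in full.

Theorem 2 appears informally in [12] and is deduced in [1] from the affine score theorem of [2]. Our proof is a compressed form of the classical supporting-hyperplane argument [2–5], and I claim no new idea for it. Proposition 3 strengthens the theorem of [1, §4.3].

## 3. Proof of Theorem 1

**Lemma.** *Let $v_1\ge\dots\ge v_n$ be payments, and let $t_1,\dots,t_n\in[0,1]$ have sum $k\in\{1,\dots,n\}$. Then*
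$$\sum_i t_iv_i\le v_1+\dots+v_k .$$
*If $k<n$ and $v_k>v_{k+1}$, equality forces $t_1=\dots=t_k=1$.*

*Proof.* The case $k=n$ is trivial. Otherwise put $m=\sum_{i>k}t_i=\sum_{i\le k}(1-t_i)$. Then
$$\sum_{i>k}t_iv_i\le mv_{k+1}\le mv_k\le\sum_{i\le k}(1-t_i)v_i .$$
Add $\sum_{i\le k}t_iv_i$ to both ends. If $v_k>v_{k+1}$, then $v_1,\dots,v_k$ are finite, and the middle inequality is strict unless $m=0$. ∎

**Truthful implies proper.** Formula (1) holds for every orthonormal eigenbasis of $\sigma$, listed in any order. Indeed, symmetry makes the order irrelevant. It also gives equal eigenvalues equal payments, and the sum of $x_ix_i^*$ over a basis of an eigenspace does not depend on that basis. In particular,
$$S(\operatorname{Diag}q;\operatorname{Diag}p)=s(q;p).$$
So if $S$ is (strictly) truthful, then $s$ is (strictly) proper.

**Proper implies truthful.** Write the report as $\sigma=\sum_iq_ix_ix_i^*$, numbered so that the payments $v_i=s(q,i)$ satisfy $v_1\ge\dots\ge v_n$.

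Let the belief $\rho$ have eigenvalues $p_1\ge\dots\ge p_n$. Fix a corresponding orthonormal eigenbasis, and let $P_k$ be the projection onto the span of its first $k$ vectors. With $p_{n+1}=0$ and $a_k=p_k-p_{k+1}\ge0$, we have
$$\rho=\sum_k a_kP_k,\qquad p_i=\sum_{k\ge i}a_k .$$
The numbers $x_i^*P_kx_i$ lie in $[0,1]$ and sum to $\operatorname{Tr}P_k=k$. By the Lemma,
$$\sum_i v_i\,x_i^*P_kx_i\le v_1+\dots+v_k. \tag{3}$$
Multiply by $a_k$, sum over $k$, and use properness:
$$S(\sigma;\rho)\ \le\ \sum_ip_iv_i\ =\ s(q;p)\ \le\ s(p;p)\ =\ S(\rho;\rho). \tag{4}$$

**Strictness.** Let $s$ be strictly proper, and suppose that $S(\sigma;\rho)=S(\rho;\rho)$. We may assume $n\ge2$. Then $s(p;p)$ is finite, because it strictly exceeds the score of another report. Equality in (4) therefore gives $q=p$, and equality in (3) whenever $a_k>0$.

Let $k<n$ and $a_k>0$. If $v_k=v_{k+1}$, then swapping $q_k$ and $q_{k+1}$ would give a report different from $p$ with the same payments as $p$, contrary to strict properness. So $v_k>v_{k+1}$, and the Lemma gives $x_i^*P_kx_i=1$ for $i\le k$. Thus $x_1,\dots,x_k$ lie in the $k$-dimensional range of $P_k$, and
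$$P_k=\sum_{i\le k}x_ix_i^*.$$
This also holds for $k=n$. Hence
$$\rho=\sum_ka_kP_k=\sum_ip_i\,x_ix_i^*=\sigma. \qquad ∎$$

**Remark on $+\infty$.** The definitions in [1] nominally allow the payment $+\infty$, although the proofs there exclude it. The proof above covers this case too. For expectations to be defined, no payment vector may contain both $+\infty$ and $-\infty$. The argument through (4) only adds payments and multiplies them by nonnegative numbers, so it is unchanged. For $n\ge2$, a strictly proper rule never pays $+\infty$, since a report that did would be optimal under every belief of full support.

## 4. Proof of Theorem 2

Setting $\rho=\sigma$ in (2) forces $F(\sigma)=S(\sigma;\sigma)$, so (2) implies regularity. We may therefore assume that $S$ is regular and define $F$ in this way. Given (2), truthfulness is exactly the subgradient inequality.

Every regular score satisfies (2) for some extended linear maps $d_\sigma$. To see this, take the measurement and payments assigned to $\sigma$, and put
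$$A=\sum_{c_y>-\infty}c_yM_y,\qquad B=\sum_{c_y=-\infty}M_y,\qquad d_\sigma(X)=\operatorname{Tr}(AX)-\infty\cdot\operatorname{Tr}(BX).$$
Then $d_\sigma$ is extended linear and $S(\sigma;\rho)=d_\sigma(\rho)$. Since $d_\sigma(\sigma)=F(\sigma)$ is finite, (2) follows.

It remains to show that, for truthful $S$, the function $F$ is convex, and is strictly convex exactly when $S$ is strictly truthful. Let $\rho\ne\sigma$, $0<t<1$ and $\tau=t\rho+(1-t)\sigma$. Since $S$ is affine in the belief,
$$
\begin{aligned}
tS(\sigma;\rho)+(1-t)F(\sigma)&=S(\sigma;\tau)\le F(\tau)\\
&=tS(\tau;\rho)+(1-t)S(\tau;\sigma)\le tF(\rho)+(1-t)F(\sigma).
\end{aligned}
$$
The last inequality says that $F$ is convex, and it is strict if $S$ is strictly truthful. Conversely, if $F$ is strictly convex, that inequality is strict, and comparing the two ends gives $S(\sigma;\rho)<F(\rho)$. ∎

Theorems 1 and 2 together show that, for a symmetric (strictly) proper rule with $G(p)=s(p;p)$ finite, the value of $G$ at the spectrum of $\rho$ is a (strictly) convex function of $\rho$. In [1] this convexity is an input to Theorem 1. Here it is a consequence.

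## 5. Unitarily invariant scores

Call $S$ **unitarily invariant** if $S(U\sigma U^*;U\rho U^*)=S(\sigma;\rho)$ for all unitary $U$ and all $\sigma,\rho$. The following is proved in [1, §4.3] for truthful scores with finite payments, using spectral convex analysis. Neither hypothesis is needed.

**Proposition 3.** *A quantum score is unitarily invariant if and only if it has the same expected values as the spectral score of some symmetric rule.*

*Proof.* Spectral scores are invariant because (1) holds in every eigenbasis.

Conversely, let $S$ be invariant, and define $s(q,i)=S(\operatorname{Diag}q;e_ie_i^*)$, where $(e_i)$ is the standard basis. Invariance under permutation matrices makes $s$ symmetric.

Let $E$ range over the $2^n$ diagonal matrices with diagonal entries $\pm1$. Conjugation by $E$ fixes $\operatorname{Diag}q$, so $S(\operatorname{Diag}q;\rho)=S(\operatorname{Diag}q;E\rho E)$. The average of $E\rho E$ is the diagonal part of $\rho$. Averaging therefore gives
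$$S(\operatorname{Diag}q;\rho)=\sum_i s(q,i)\,e_i^*\rho e_i .$$
Invariance under the unitary $e_i\mapsto x_i$ now gives (1). ∎

By Theorem 1, the (strictly) truthful unitarily invariant scores are thus, up to equality of expected values, exactly the spectral scores of symmetric (strictly) proper rules. This classification includes the logarithmic score, which the finiteness hypothesis in [1] excludes.
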